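# Sharp growth bounds in Kuhn's realization problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhn's strong realization conjecture, now a theorem, says that the mod $p$ cohomology of a space is locally finite if the layers of its nilpotent filtration have bounded polynomial degree. We prove that the maximum $W(n)$ of the degrees of the layers $0,\dots,n$ satisfies $W(pn)\ge pW(n)$, at every prime and without finiteness hypotheses. We deduce that $W(n)\le n+o(n)$ forces local finiteness. The slope $1$ is optimal: for every $\lambda>1$ there is a space of finite type with $W(n)=\lfloor\lambda n\rfloor$ for $n\ge2$. In particular, Kuhn's unbounded strong realization conjecture is false.

## 1. Introduction

Fix a prime $p$. We write $H^*$ for mod $p$ cohomology, which is continuous cohomology in the case of profinite spaces. Let $\mathcal U$ be the category of unstable modules over the Steenrod algebra, and let $\bar T$ be Lannes' reduced functor. The Krull filtration is given by $\mathcal U_d=\{M:\bar T^{d+1}M=0\}$, and $\mathcal U_0$ consists of the locally finite modules.

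The nilpotent filtration of an unstable module $M$ has layers $\Sigma^sR_sM$, with $R_sM$ reduced. Define the profile function and its running maximum, with values in $\mathbb N\cup\{\infty\}$, by
$$w_M(s)=\inf\{d: R_sM\in\mathcal U_d\},\qquad W_M(n)=\max_{s\le n}w_M(s).$$
Then $M\in\mathcal U_d$ if and only if $W_M\le d$. For $M=H^*X$ we write $w_X$ and $W_X$.

### Previous results

1. Kuhn [K] conjectured that $W_X$ is zero whenever it is bounded. Dehon and Gaudens [DG] proved this for $p=2$, for all spaces and profinite spaces, by removing finiteness hypotheses from work of Schwartz [S2]. Gaudens and Schwartz [GS] proved the conjecture at all primes.

2. The strongest general extension I know is due to Cuong, Gaudens, Powell and Schwartz [CGPS, Theorem 1.4]: if $\tilde H^*X$ is nilpotent and $w_X(n)\le n+C$ for all $n$, then $H^*X$ is locally finite. They impose finiteness hypotheses, and note that these can be relaxed as in [DG].

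3. For $p=2$ and $X$ simply connected with nilpotent reduced cohomology of finite type, $w_X(1)=d<\infty$ implies $w_X(2)\ge 2d$ [CGPS, Theorem 1.5]. Powell [Po] compares the first two nonzero layers more generally.

4. Kuhn's *unbounded strong realization conjecture* ([K, p. 326]; see [G, §2.3]) asserts that $H^*X$ is locally finite whenever every $w_X(n)$ is finite. Gaudens [G] proved it for $p=2$ when the Bockstein vanishes in high degrees.

### New results

In Theorems A and B, $X$ is an arbitrary space or profinite space.

**Theorem A.** *For every $n\ge0$, we have $W_X(pn)\ge p\,W_X(n)$.*

A bounded function satisfying this inequality is zero. Theorem A therefore contains result 1, and its short proof is independent of that result. It also extends result 3 to all $n$ and all primes.

**Theorem B.** *If $H^*X$ is not locally finite, then*
$$\limsup_{n\to\infty}\frac{W_X(n)}n>1\qquad\text{and}\qquad \liminf_{n\to\infty}\frac{W_X(n)}n>\frac1p .$$
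*In particular, each of the following conditions implies that $H^*X$ is locally finite:*

* *$w_X$ takes finite values and $w_X(n)\le n+o(n)$;*
* *$W_X(n)\le n/p$ for infinitely many $n$.*

The first condition weakens the hypothesis of result 2. The next theorem shows that its slope cannot be increased. A function $\varphi$ is *superadditive* if $\varphi(a+b)\ge\varphi(a)+\varphi(b)$ for all $a,b$.

**Theorem C.** *Let $\varphi:\mathbb N\to\mathbb N$ be superadditive and not identically zero, with $\varphi(0)=\varphi(1)=0$. There is a space $X$ with $W_X=\varphi$ if and only if $\varphi(n)>n$ for some $n$. In that case $X$ can be chosen simply connected and of finite type, with $\tilde H^*X$ nilpotent and every $T_VH^*X$ of finite type.*

Taking $\varphi(n)=\lfloor\lambda n\rfloor$ for $n\ge2$ gives the following.

**Corollary D.** *For every prime $p$ and every real $\lambda>1$, there is such a space with $W_X(n)=\lfloor\lambda n\rfloor$ for all $n\ge 2$. Hence the unbounded strong realization conjecture is false at every prime.*

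These spaces also disprove [CGPS, Conjecture 2] and [S2, Conjectures 0.2 and 0.3]. For $\lambda=2$ they give equality in Theorem A for all $n\ge2$.

## 2. Preliminaries

### 2.1. Cross effects

Let $\mathcal V$ be the category of finite-dimensional $\mathbb F_p$-vector spaces. Let $G$ be a functor from $\mathcal V$ to abelian groups, complexes or spectra. Its cross effect $\mathrm{cr}_kG(U_1,\dots,U_k)$ is the common kernel (for spectra, the total fibre) of the maps from $G(\bigoplus U_i)$ induced by killing one summand. With $\mathrm{cr}_0G=G(0)$, there is a natural splitting
$$G(U_1\oplus\dots\oplus U_k)\cong\bigoplus_{S\subset\{1,\dots,k\}}\mathrm{cr}_{|S|}G\big((U_i)_{i\in S}\big).$$
We abbreviate $c_kG=\mathrm{cr}_kG(\mathbb F_p,\dots,\mathbb F_p)$.

For a functor to abelian groups and $e\geq 0$, we write $\deg G\le e$ if $\mathrm{cr}_{e+1}G=0$. By the splitting, this is equivalent to $c_kG=0$ for all $k>e$. We use the following standard consequences of the splitting.

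* Functors of degree $\le e$ are closed under subquotients, extensions and colimits.
* Degree does not increase under precomposition with $A\otimes-$ or $-\oplus A$, for $A\in\mathcal V$.
* Degree is subadditive under $\otimes$ and $\mathrm{Tor}$. It is submultiplicative under composition with polynomial functors of abelian groups.
* A functor of degree $\le e$ is generated by its value on $\mathbb F_p^e$.

### 2.2. Lannes' functor

We use the following facts from [L], [S1] and [K]. The left adjoint $T_V$ of $H^*BV\otimes-$ is exact and commutes with suspension and tensor products. The $k$-th cross effect of $V\mapsto T_VM$ at $(\mathbb F_p,\dots,\mathbb F_p)$ is $\bar T^kM$. The functor $\bar T$ commutes with each $R_s$.

Put $t^j_M(V)=(T_VM)^j$. Then $M\in\mathcal Nil_s$ if and only if $t^j_M=0$ for all $j<s$. It follows that $\mathcal Nil_s$ is closed under subquotients, extensions in $\mathcal U$ and sums. Also $\mathcal Nil_a\otimes\mathcal Nil_b\subset\mathcal Nil_{a+b}$, and $M\in\mathcal Nil_s$ if and only if $\Sigma M\in\mathcal Nil_{s+1}$. If all elements of positive degree in a connected unstable algebra are nilpotent, its augmentation ideal lies in $\mathcal Nil_1$.

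These facts give
$$W_M(n)\le e\iff\bar T^{e+1}M\in\mathcal Nil_{n+1}\iff(\bar T^kM)^j=0\text{ for all }k>e,\ j\le n.$$
Consequently
$$W_M(n)=\max_{j\le n}\deg t^j_M.\tag{1}$$

### 2.3. Profinite mapping spaces

We use two results of Morel [Mo], recalled in [DG, §§2 and 5].

* The cohomology of any space or profinite space is the continuous cohomology of a fibrant profinite space.
* For a fibrant profinite space $X$, the natural map $T_VH^*X\to H^*\mathrm{hom}(BV,X)$ is an isomorphism.

In §§3 and 4 we may therefore assume that $X$ is a nonempty fibrant profinite space. Write $t^j=t^j_{H^*X}$. For $d\ge1$, define a pointed profinite space
$$Z_d(V_1,\dots,V_d)=\mathrm{hom}\Big(B\bigoplus_lV_l,X\Big)\Big/\bigcup_i\mathrm{hom}\Big(B\bigoplus_{l\ne i}V_l,X\Big).$$
This is a functorial form of Kuhn's reduction [K]. It is strictly contravariant in the $V_i$, and its reduced cochain complex is the $d$-th cross effect of $V\mapsto C^*\mathrm{hom}(BV,X)$. Hence
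$$\tilde H^jZ_d=\mathrm{cr}_dt^j,\qquad \tilde H^*Z_d(\mathbb F_p,\dots,\mathbb F_p)=\bar T^dH^*X.\tag{2}$$

### 2.4. Diagrams

A *diagram* is a functor $F$ from $\mathcal V$ to pointed spaces or to spectra with $F(0)\simeq *$. We work in the $\infty$-categories of functors, so limits and colimits are homotopy limits and colimits. For real $c$, a spectrum is *$c$-connective* if $\pi_j=0$ for $j<c$. Connectivity of diagrams is meant objectwise.

Let $P(U)$ be the discrete set $U$, pointed at $0$, and let $B(U)=BU$. Let $k\ge1$. If $F$ is a diagram of simply connected spaces and $j\ge2$, then
$$[\Sigma^jP^{\wedge k},F]\cong c_k\pi_jF.\tag{3}$$
For diagrams of spectra the same formula holds for all $j$, with source $\Sigma^j\Sigma^\infty P^{\wedge k}$.

Indeed, $P^{\times k}=\mathrm{Hom}(\mathbb F_p^k,-)$, so Yoneda's lemma gives $\mathrm{Map}_*(P^{\times k},F)\simeq F(\mathbb F_p^k)$. The diagram $P^{\wedge k}$ is the total cofibre of the cube $S\mapsto P^{\times S}$. Thus $\mathrm{Map}_*(P^{\wedge k},F)$ is the total fibre of the split cube $S\mapsto F(\mathbb F_p^S)$, which proves (3).

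## 3. Proof of Theorem A

The idea is that a failure of the inequality would make all Steenrod operations vanish on a nonzero class, including the identity operation.

Let $\mathcal F$ be the category of functors from $\mathcal V$ to $\mathbb F_p$-vector spaces. We recall Pirashvili's vanishing lemma [Pi].

**Lemma 3.1.** *Let $G(V)=\Gamma(V,\dots,V)$, where $\Gamma$ is a functor of $r$ variables that vanishes whenever one variable is zero. If $H\in\mathcal F$ has degree $<r$, then $\mathrm{Ext}^*_{\mathcal F}(G,H)=0$.*

*Proof.* The diagonal and sum functors are adjoint on both sides, so $\mathrm{Ext}^*(G,H)\cong\mathrm{Ext}^*(\Gamma,H\circ\oplus)$. The category of functors of $r$ variables is a product of $2^r$ categories: in each variable, a functor splits into a constant part and a part vanishing at $0$. The functor $\Gamma$ lies in a single factor, and the component of $H\circ\oplus$ in that factor is $\mathrm{cr}_rH=0$. ∎

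We also recall the construction of the Steenrod operations [Ma, §§2, 7, 8]. Let $\mathcal E$ be the standard free resolution of $\mathbb F_p$ over the cyclic group $C_p$, with one generator $e_i$ in each cohomological degree $-i\le0$. For the cochains $C$ of a simplicial set, there is a natural chain map
$$\theta:\mathcal E\otimes_{C_p}C^{\otimes p}\to C.$$
If $x$ is a cocycle of degree $n$, then $e_{(p-1)n}\otimes x^{\otimes p}$ is a cocycle. The identity $P^0=\mathrm{id}$, or $Sq^0=\mathrm{id}$ for $p=2$, says that
$$[\theta(e_{(p-1)n}\otimes x^{\otimes p})]=u_n[x]\quad\text{for some }u_n\in\mathbb F_p^\times.\tag{4}$$
By naturality and passage to filtered colimits, the same holds for the reduced continuous cochains of pointed profinite spaces.

*Proof of Theorem A.* Let $d\ge1$ be an integer with $d\le W_X(m)$. We must show that $W_X(pm)\ge pd$. By (1), there is a least $n$ with $\mathrm{cr}_dt^n\ne0$, and $n\le m$. Suppose for a contradiction that $\deg t^j<pd$ for all $j\le pn$.

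Let $C(V)$ be the reduced cochain complex of $Z_d(V,\dots,V)$. It is a complex in $\mathcal F$. By (2), $H^jC=0$ for $j<n$. The functor $G=H^nC$ is nonzero, because any tuple $(V_1,\dots,V_d)$ is a retract of some $(V,\dots,V)$. Each $H^jC$ is a summand of $V\mapsto t^j(V^d)$, so it has degree $<pd$ for $j\le pn$.

Let $\tau^{\le i}C\subset C$ denote the canonical truncation, and put
$$K=\mathcal E\otimes_{C_p}(\tau^{\le n}C)^{\otimes p}.$$
This complex vanishes above degree $pn$. So $\theta$ restricts to a map of complexes in $\mathcal F$,
$$\theta:K\to\tau^{\le pn}C.$$

The map $\tau^{\le n}C\to G[-n]$ is a quasi-isomorphism. Hence $K$ is quasi-isomorphic to $\mathcal E\otimes_{C_p}(G[-n])^{\otimes p}$, a complex that is bounded above and whose nonzero terms are all isomorphic to $G^{\otimes p}$.

Now $G^{\otimes p}$ is the diagonal of a functor of $pd$ variables that vanishes whenever one variable is zero. Lemma 3.1 gives
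$$\mathrm{Ext}^*_{\mathcal F}(G^{\otimes p},H^jC)=0\qquad(j\le pn).$$
The hyper-Ext spectral sequence converges because the source is bounded above, and it gives $\mathrm{RHom}(K,H^jC)=0$ for these $j$. Since $\tau^{\le pn}C$ is bounded, $\mathrm{RHom}(K,\tau^{\le pn}C)=0$.

So $\theta$ is zero in the derived category of $\mathcal F$, and it induces zero on cohomology. Applying (4) to a nonzero class of $G(V)$ gives a contradiction. ∎

## 4. Proof of Theorem B

We need a single $n$ with $W_X(n)>n$. Under finiteness hypotheses this is provided by [CGPS, Theorem 1.4]. To avoid those hypotheses, we give a stable form of the obstruction argument of [GS] and [CGPS].

**Proposition 4.1.** *If $W_X(n)\le n$ for all $n$, then $W_X=0$.*

*Proof.* Suppose $W_X\neq0$. Among the $n$ with $W_X(n)\ge1$, take the least one that maximizes the nonpositive integer $W_X(n)-n$. Put $d=W_X(n)$. Then $n\ge1$, and
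$$W_X(j)<d\quad(j<n),\qquad W_X(j)\le d+j-n\quad(j\ge n).$$
Put $Z(V)=Z_d(V,\mathbb F_p,\dots,\mathbb F_p)$. By (2), $c_k\tilde H^jZ=c_{k+d-1}t^j$ for $k\ge1$. Together with (1) and (2), this shows:

* $\tilde H^jZ=0$ for $j<n$, and $\deg\tilde H^jZ\le j-n+1$ for $j\ge n$;
* $M=\tilde H^*Z(\mathbb F_p)$ lies in $\mathcal Nil_n$ and contains a nonzero class $x$ of degree $n$.

A pointed profinite space $Y$ is the cofiltered limit of its degreewise finite quotients $Y_\alpha$. Define, functorially in $Y$,
$$\mathbf SY=\operatorname{holim}_\alpha(\Sigma^\infty Y_\alpha)^\wedge_p.$$
There is a natural Steenrod-linear map $\tilde H^*Y\to H^*\mathbf SY$. The groups $\pi_j^sY_\alpha\otimes\mathbb Z_p$ are compact, so their higher inverse limits vanish. Therefore $\pi_j\mathbf SY$ is the Pontryagin dual of
$$I^jY=\operatorname{colim}_\alpha\mathrm{Hom}(\pi^s_jY_\alpha,\mathbb Z/p^\infty).$$
The colimit of the Atiyah–Hirzebruch spectral sequences is a natural first quadrant spectral sequence
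$$\tilde H^a\big(Y;\mathrm{Hom}(\pi_b^s,\mathbb Z/p^\infty)\big)\Longrightarrow I^{a+b}Y.$$

Each coefficient group here is a filtered union of finite $p$-groups. So the vanishing and degree bounds for $\tilde H^aZ$ also hold with these coefficients. Hence the diagram $E(U)=\mathbf SZ(U^*)$ satisfies
$$\deg\pi_jE\le j-n+1\qquad(j\ge n).\tag{5}$$
The vanishing below degree $n$ also shows that $\tilde H^nZ$ injects into $\tilde H^n(Z;\mathbb Z/p^\infty)=I^nZ$. So there is $\gamma\in\pi_nE(\mathbb F_p)$ with $\gamma^*x\ne0$.

By (3), $\gamma$ defines a map $\Sigma^n\Sigma^\infty P\to E$. The skeletal filtration of the nerve $B$ has first stage $\Sigma P$ and successive quotients $\Sigma^kP^{\wedge k}$. The obstructions to extending our map over $\Sigma^{n-1}\Sigma^\infty B$ therefore lie in the groups $c_k\pi_{n+k-2}E$ for $k\ge2$. These vanish by (5).

Evaluate an extension at $\mathbb F_p$. This gives a map of unstable modules $M\to\Sigma^{n-1}H^*B\mathbb F_p$ that is nonzero on $x$. Its adjoint is a nonzero map $T_{\mathbb F_p}M\to\Sigma^{n-1}\mathbb F_p$. This contradicts $M\in\mathcal Nil_n$. ∎

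*Proof of Theorem B.* If $W_X$ takes the value $\infty$, there is nothing to prove. Otherwise Theorem A gives $W_X(0)=0$, and Proposition 4.1 gives $m\ge1$ with $\rho=W_X(m)/m>1$. By Theorem A, $W_X(p^km)\ge\rho p^km$ for all $k$. So the upper limit is at least $\rho$. If $p^km\le n<p^{k+1}m$, then
$$W_X(n)\ge\rho p^km>\rho n/p.$$
So the lower limit is at least $\rho/p$. ∎

## 5. A nilpotence theorem for cell diagrams

For $A\in\mathcal V$, the nerve $[q]\mapsto A^q$ is a simplicial object of $\mathcal V$. For a functor $F$ from $\mathcal V$ to pointed spaces or spectra, define its *realizations*
$$|F|_A=\operatorname{colim}_{[q]\in\Delta^{op}}F(A^q),\qquad |F|=|F|_{\mathbb F_p}.$$
Realization preserves colimits, finite products, smash products and connectivity of maps. For spectra it also preserves finite limits. We have $|P|_A=BA$ and $|B|_A=K(A,2)$.

A *cell diagram* is a diagram of spaces $F=\operatorname{colim}F_j$, where $F_1=*$ and $F_j$ is obtained from $F_{j-1}$ by attaching finitely many cones on diagrams $\Sigma^{j-1}P^{\wedge k}$ with $k\ge1$. Such a cone is a *cell of dimension $j$ and weight $k$*. We call $F$ *steep* if there are constants $\mu>1$ and $C$ such that every cell satisfies $k\ge\mu j-C$.

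**Theorem 5.1.** *If $F$ is a steep cell diagram whose cells all have dimension at least $s$, then $\tilde H^*|F|\in\mathcal Nil_s$.*

For finitely many cells this is immediate. The difficulty is that nilpotence need not survive an inverse limit. For example, every stage of the bar filtration of $K(\mathbb F_p,2)$ has nilpotent reduced cohomology, but the union does not. In that example the cells have $k=j$.

We will show that every class of $|F|$ is pulled back from a spectrum that has a finite filtration with controlled quotients.

### 5.1. Connectivity of cross effects

For $\alpha>0$ and $\beta\in\mathbb R$, let $\mathcal C(\alpha,\beta)$ be the class of diagrams of spectra $Y$ such that $\mathrm{cr}_kY$ is $(\alpha k+\beta)$-connective for all $k\ge1$. It is closed under colimits, extensions, retracts and precomposition with $A\otimes-$. Moreover,
$$\mathcal C(\alpha,\beta)\wedge\mathcal C(\alpha,\beta')\subset\mathcal C(\alpha,\beta+\beta').\tag{6}$$
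This holds because $\mathrm{cr}_k(Y\wedge Y')$ is a sum of terms $\mathrm{cr}_{|S|}Y\wedge\mathrm{cr}_{|S'|}Y'$, indexed by nonempty sets with $S\cup S'=\{1,\dots,k\}$.

The $k$-th cross effect of $\Sigma^\infty B$ is $\Sigma^\infty(BU_1\wedge\dots\wedge BU_k)$. Hence $\Sigma^\infty B\in\mathcal C(1,0)$.

### 5.2. The Eilenberg–Moore tower

We use Rector's geometric cobar construction [R]; see also [Bo]. Let $Y\to Z$ be a pointed map with homotopy fibre $\Phi$. The cosimplicial space $Y\times Z^\bullet$ gives a natural tower $\mathrm{Tot}_d\,\Sigma^\infty(Y\times Z^\bullet)$ under $\Sigma^\infty\Phi$. Each stage is a finite limit. Stage $0$ is $\Sigma^\infty Y$, and for $d\ge1$ the $d$-th layer is
$$\Sigma^\infty Y_+\wedge(\Sigma^{-1}\Sigma^\infty Z)^{\wedge d}.$$

If $Z$ is simply connected, this layer is $d$-connective, and the Eilenberg–Moore theorem identifies the limit of the tower with $\Sigma^\infty\Phi$. In that case the map from $\Sigma^\infty\Phi$ to stage $d$ has $(d+1)$-connective fibre.

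For $Y=*$, we denote stage $d$ by $L_dZ$. It receives a natural map from $\Sigma^\infty\Omega Z$, and its layers are $(\Sigma^{-1}\Sigma^\infty Z)^{\wedge a}$ for $1\le a\le d$. We apply $L_d$ to diagrams objectwise.

### 5.3. A nilpotent approximation to $B$

**Lemma 5.2.** *Let $0<\alpha<1$ and $N\ge1$. There are a diagram $Q$ of connected spaces with homology of finite type, and an $N$-connected map $Q\to B$, such that*

1. *$\Sigma^\infty Q\in\mathcal C(\alpha,0)$;*
2. *$\tilde H^*|Q|_A\in\mathcal Nil_1$ for every $A\in\mathcal V$.*

*Proof.* Choose integers $N+3\le N_0<N_1<\cdots$ with $\prod_i(1-1/N_i)\ge\alpha$. Put $\alpha_0=1$ and $\alpha_{i+1}=(1-1/N_i)\alpha_i$. Starting from $Q_0=B$, define
$$Q_{i+1}=\operatorname{hofib}\big(Q_i\xrightarrow{\ \mathrm{diagonal}\ }Q_i^{\wedge N_i}\big).$$

We show by induction that $Q_i$ has connected values with homology of finite type, and that $\Sigma^\infty Q_i\in\mathcal C(\alpha_i,0)$. This holds for $i=0$. Assume it for $i$, and put $Z=Q_i^{\wedge N_i}$. Then $Z$ is $(N_i-1)$-connected, so the map $Q_{i+1}\to Q_i$ is $(N_i-1)$-connected.

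By (6), $\mathrm{cr}_k\Sigma^\infty Z$ is $c$-connective for $c=\max(\alpha_ik,N_i)$. Since
$$c-1\ge(1-1/N_i)\,c\ge\alpha_{i+1}k,$$
we get $\Sigma^{-1}\Sigma^\infty Z\in\mathcal C(\alpha_{i+1},0)$. By (6) again, every stage of the tower of §5.2 for $Q_i\to Z$ lies in $\mathcal C(\alpha_{i+1},0)$. Every stage also has values of finite type. Since $Z$ is simply connected, $\Sigma^\infty Q_{i+1}$ inherits both properties. This completes the induction.

Let $Q=\operatorname{holim}Q_i$. The map $Q\to B$ is $N$-connected, and the connectivity of $Q\to Q_i$ tends to infinity with $i$. This gives the finiteness claim and assertion 1. It also gives $H^*|Q|_A=\operatorname{colim}_iH^*|Q_i|_A$.

The composite of $|Q_{i+1}|_A\to|Q_i|_A$ with the diagonal $|Q_i|_A\to|Q_i|_A^{\wedge N_i}$ is null. So the $N_i$-th power of any class in $\tilde H^*|Q_i|_A$ vanishes at the next stage. This proves assertion 2. ∎

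### 5.4. Convolution

For functors $E,Y$ from $\mathcal V$ to spectra, the Day convolution is the homotopy coend
$$(E*Y)(U)=\int^{V\in\mathcal V}E(V)\wedge Y(\mathrm{Hom}(V,U)).$$
It preserves colimits in each variable. Yoneda's lemma gives
$$E*\Sigma^\infty_+P\simeq E,\qquad \Sigma^\infty_+\mathrm{Hom}(\mathbb F_p^k,-)*Y\simeq Y(\mathbb F_p^k\otimes-).$$
The convolution of $E$ with the constant sphere spectrum is $\operatorname{colim}E=E(0)$. Also, $\Sigma^\infty P^{\wedge k}$ is a retract of $\Sigma_+^\infty P^{\times k}$. So for diagrams $E$ and $Y$,
$$E*\Sigma^\infty P\simeq E,\qquad \Sigma^\infty P^{\wedge k}*Y\text{ is a retract of }Y(\mathbb F_p^k\otimes-).\tag{7}$$

Suppose $E$ is the suspension spectrum of a cell diagram whose cells have dimension at least $r\ge0$. Induction over the cells, using (7), gives three facts.

* **(a)** If $Y\in\mathcal C(\alpha,\beta)$, then $E*Y\in\mathcal C(\alpha,\beta)$.
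* **(b)** If $Y$ is $c$-connective, then $E*Y$ is $(c+r)$-connective.
* **(c)** The spectrum $|E*Y|$ has an exhaustive increasing filtration with one quotient for each cell. A cell of dimension $j$ and weight $k$ contributes a retract of $\Sigma^j|Y|_{\mathbb F_p^k}$.

### 5.5. Proof of Theorem 5.1

Let $E=\Sigma^\infty F$ and $E_j=\Sigma^\infty F_j$. Fix a class $x\in\tilde H^m|F|$ and an integer $d\ge\max(m,1)$. It suffices to find a submodule of $\tilde H^*|F|$ that contains $x$ and lies in $\mathcal Nil_s$.

**Step 1: extending $x$.** Since $P\simeq\Omega B$, there is a map $\Sigma^\infty P\to L_dB$. By (7) it induces
$$\eta:E\to E*L_dB.$$
Realization commutes with $L_d$. So the realization of $\Sigma^\infty P\to L_dB$ at $A$ is the canonical map
$$\Sigma^\infty BA=\Sigma^\infty\Omega K(A,2)\to L_dK(A,2).$$
Its fibre is $(d+1)$-connective by §5.2. By (c), the fibre of $|\eta|$ is also $(d+1)$-connective. Hence $x$ lies in the image of $|\eta|^*$.

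**Step 2: lifting $\eta$.** Choose $\alpha$ with $1/\mu<\alpha<1$. Since $F$ is steep and $\alpha\mu>1$, there is $N\ge1$ such that the dimension $j$ and weight $k$ of every cell satisfy
$$j<N\quad\text{or}\quad j<\alpha k-d.\tag{8}$$
Take $Q\to B$ from Lemma 5.2 for these $\alpha$ and $N$. Let $K$ be the cofibre of the natural map
$$E_N*L_dQ\to E*L_dB.$$

The layers of $L_d$, together with (6), show that $L_dQ$ and $L_dB$ are $0$-connective and lie in $\mathcal C(\alpha,-d)$. They also show that the cofibre $D$ of $L_dQ\to L_dB$ is $N$-connective. There is a cofibre sequence
$$E_N*D\to K\to(E/E_N)*L_dB.$$
By (a) and (b), $K$ is $N$-connective and lies in $\mathcal C(\alpha,-d)$.

By (8), $c_k\pi_jK=0$ for every cell of $F$ of dimension $j$ and weight $k$. By (3), these groups contain the obstructions to lifting $\eta$ cell by cell. So $\eta$ factors as
$$E\to E_N*L_dQ\to E*L_dB.$$

**Step 3: conclusion.** Let $I\subset\tilde H^*|F|$ be the image of $H^*|E_N*L_dQ|$. It is an unstable module, and it contains $x$ by Steps 1 and 2.

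The diagram $E_N$ has finitely many cells. By (c) and the layers of $L_d$, the module $I$ has a *finite* filtration whose quotients are subquotients of modules
$$\Sigma^{j-a}\big(\tilde H^*|Q|_A\big)^{\otimes a},\qquad j\ge s,\quad 1\le a\le d.$$
By Lemma 5.2, the $d$-fold suspension of each of these lies in $\mathcal Nil_{j+d}\subset\mathcal Nil_{s+d}$. (Filtrations of this kind are studied in [Po, §3].) Thus $\Sigma^dI\in\mathcal Nil_{s+d}$, and so $I\in\mathcal Nil_s$. ∎

## 6. Proof of Theorem C

The condition is necessary by Proposition 4.1. Assume now that $\varphi(n_0)>n_0$, and put $\mu=\varphi(n_0)/n_0>1$. By superadditivity, $\varphi$ is nondecreasing and
$$\varphi(j)\ge\lfloor j/n_0\rfloor\,\varphi(n_0)\ge\mu j-\varphi(n_0).\tag{9}$$
We build a steep cell diagram whose homology has the prescribed degrees, and take its realization.

### 6.1. Constructing the diagram

**Lemma 6.1.** *Let $F$ be a diagram of simply connected spaces with $\deg\pi_iF\le\varphi(i)$ for all $i$. Then $H_j(F;\mathbb Z)$ and $H_j(F;\mathbb F_p)$ have degree at most $\varphi(j)$ for all $j$.*

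*Proof.* Consider the functor $\pi\mapsto H_b(K(\pi,i);\mathbb Z)$ on abelian groups. Its $k$-th cross effect is the reduced homology of a $k$-fold smash product of $(i-1)$-connected spaces. So this functor has degree at most $\lfloor b/i\rfloor$. Hence $H_b(K(\pi_iF,i);\mathbb Z)$ has degree at most $\lfloor b/i\rfloor\varphi(i)\le\varphi(b)$.

Now induct up the Postnikov tower of $F$. By the universal coefficient theorem, the term $E^2_{a,b}$ of each natural Serre spectral sequence has degree at most $\varphi(a)+\varphi(b)\le\varphi(a+b)$. This proves the integral statement. The mod $p$ statement follows by universal coefficients. ∎

We use the theorem of Putman, Sam and Snowden ([PS], [SS]; see also [Kr, Theorem 8.2]): *every subfunctor of a finitely generated functor from $\mathcal V$ to abelian groups is finitely generated.* Its use for realizing a single layer $R_s$ is noted in [Po].

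**Proposition 6.2.** *There is a steep cell diagram $F$ with $\deg H_j(F;\mathbb F_p)=\varphi(j)$ for all $j$.*

*Proof.* Put $S_j=\Sigma^jP^{\wedge\varphi(j)}$ if $\varphi(j)\ge1$, and $S_j=*$ otherwise. Start with $F_2=S_2$. Suppose that $F_j$ has been built, with $j\ge2$ and $\deg\pi_iF_j\le\varphi(i)$ for $i<j$. Its values are finite simply connected complexes.

We first show that the functor $\pi_jF_j$ is finitely generated. Let $F'$ be the $(j-1)$-st Postnikov section of $F_j$. The relative Hurewicz theorem gives $\pi_jF_j\cong H_{j+1}(F',F_j;\mathbb Z)$, and hence an exact sequence
$$H_{j+1}(F';\mathbb Z)\to\pi_jF_j\to H_j(F_j;\mathbb Z).$$
The left term has finite degree by Lemma 6.1, and its values are finitely generated groups. So it is a finitely generated functor. The right term is a subquotient of a cellular chain functor, which is a finite sum of quotients of functors $\mathbb Z[\mathrm{Hom}(\mathbb F_p^k,-)]$. The Putman–Sam–Snowden theorem now shows that $\pi_jF_j$ is finitely generated.

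By the same theorem, the subfunctor of $\pi_jF_j$ generated by all the groups $c_k\pi_jF_j$ with $k>\varphi(j)$ is generated by finitely many elements of these groups. By (3), represent them by maps $\Sigma^jP^{\wedge k}\to F_j$. Define $F_{j+1}$ by attaching cones along these maps and then taking the wedge with $S_{j+1}$.

This leaves $\pi_i$ unchanged for $i<j$. The functor $\pi_jF_{j+1}$ is a quotient of $\pi_jF_j$. By exactness of cross effects, $c_k\pi_jF_{j+1}=0$ for all $k>\varphi(j)$. So the induction continues.

Let $F=\operatorname{colim}F_j$. Every cell of dimension $j$ has weight at least $\varphi(j-1)$, so $F$ is steep by (9). Lemma 6.1 gives $\deg H_j(F;\mathbb F_p)\le\varphi(j)$.

For the reverse inequality, suppose $k=\varphi(j)\ge1$. Projection onto the wedge summand $S_j$ gives natural surjections
$$H_j(F_j(U);\mathbb F_p)\twoheadrightarrow\tilde H_0(U^{\wedge k};\mathbb F_p)\twoheadrightarrow U^{\otimes k}.$$
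The kernel of the surjection $H_j(F_j;\mathbb F_p)\to H_j(F;\mathbb F_p)$ is generated by elements of cross effects of order greater than $k$. These map to zero in $U^{\otimes k}$, which has degree $k$. So $H_j(F;\mathbb F_p)$ surjects onto a functor of degree $k$. ∎

### 6.2. Lannes' functor on a realization

Represent a diagram of spaces $F$ by a strict functor to pointed simplicial sets. An element $v=(v_1,\dots,v_q)\in V^q$ determines a linear map
$$V^*\oplus\mathbb F_p^q\to\mathbb F_p^q,\qquad(\xi,b)\mapsto(\xi(v_i)+b_i)_i.$$
These maps are compatible with faces and degeneracies. Applying $F$ and realizing gives a map $BV_+\wedge|F(V^*\oplus-)|\to|F|$. By adjunction we obtain a map, natural in $F$ and $V$,
$$\kappa_F:T_V\tilde H^*|F|\to\tilde H^*|F(V^*\oplus-)|.$$

**Proposition 6.3.** *If $F$ is a steep cell diagram, then $\kappa_F$ is an isomorphism.*

*Proof.* For $F=P^{\times k}$, the map $\kappa_F$ is the reduced form of Lannes' isomorphism [L]
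$$T_VH^*B\mathbb F_p^k\cong H^*\big(\mathrm{Hom}(V,\mathbb F_p^k)\times B\mathbb F_p^k\big).$$
The functor $T_V$ is exact and commutes with suspension, so the five lemma applies to $\kappa$ along cofibre sequences. It follows that $\kappa$ is an isomorphism for each $P^{\wedge k}$, and then for each finite stage $F_j$.

Fix a degree $j$. The diagram $F/F_{j+1}$ is steep, with cells of dimension at least $j+2$. By Theorem 5.1, $T_V\tilde H^*|F/F_{j+1}|$ vanishes in degrees at most $j+1$. Thus the restriction
$$T_V\tilde H^*|F|\to T_V\tilde H^*|F_{j+1}|$$
is bijective in degree $j$. The corresponding restriction on the target of $\kappa$ is bijective in degree $j$ by connectivity. Hence $\kappa_F$ is bijective in degree $j$. ∎

### 6.3. End of the proof

Take $F$ from Proposition 6.2 and put $X=|F|$. The space $X$ is filtered with $j$-th quotient a finite wedge of spaces $\Sigma^j(B\mathbb F_p)^{\wedge k}$, for $j\ge2$. It is simply connected and of finite type. By Theorem 5.1, $\tilde H^*X\in\mathcal Nil_2$.

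By Proposition 6.3, $(T_V\tilde H^*X)^j$ is dual to $G_j(V^*)$, where
$$G_j(U)=\tilde H_j\big(|F(U\oplus-)|;\mathbb F_p\big).$$
The spectral sequence of a simplicial space has the form
$$E^1_{a,b}=\tilde H_b\big(F(U\oplus\mathbb F_p^a);\mathbb F_p\big)\Longrightarrow G_{a+b}(U).$$
It shows that $G_j$ has finite-dimensional values and degree at most $\max_{b\le j}\varphi(b)=\varphi(j)$.

On the other hand, the simplicial maps $0\to\mathbb F_p^\bullet\to0$ make $F(U)$ a natural retract of $|F(U\oplus-)|$. Hence $\deg G_j\ge\deg H_j(F;\mathbb F_p)=\varphi(j)$.

Therefore every $T_VH^*X$ is of finite type, and $\deg t^j_{H^*X}=\varphi(j)$ for all $j$. By (1), $W_X=\varphi$. This proves Theorem C, and with it Corollary D. ∎

## 7. Remaining questions

The bound on the upper limit in Theorem B is optimal by Corollary D. I do not know whether the constant $1/p$ for the lower limit is optimal. The results here also do not decide [CGPS, Conjecture 1], which assumes that the module of indecomposables $QH^*X$ has bounded profile.
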